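\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}[1]{\mathbf{#1}}
\newcommand{\logmap}{\operatorname{logmap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{Conv}}

\begin{document}

\title[The multiplication table in large dimensions]{A short proof of the multiplication table asymptotic in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $M_k(N)$ count the distinct products of $k$ integers from $\{1,\ldots,N\}$. Sabuncu and T\'afula recently proved that, when $N\to\infty$ and $k$ is large enough in terms of $N$,
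 \[ M_k(N)=\exp\bigg((2\pi+o(1))\frac{\sqrt N}{\log N}\bigg)\frac{k^{\pi(N)}}{\pi(N)!}. \]
 We give a short proof, which places the underlying polytope between a product of simplices and a single simplex. It also shows that the normalized volume of this polytope is at most $\prod_{p\leq N}(1+N/p^2)$ for every $N\geq 2$. By a separate counting argument, we recover their theorem on products of smooth numbers, with an explicit error term.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
 For integers $N\geq 2$ and $k\geq 1$, put $[N]:=\{1,\ldots,N\}$ and
 \[ M_k(N):=\#\{x_1\cdots x_k : x_1,\ldots,x_k\in[N]\}. \]
 Estimating $M_2(N)$ is Erd\H{o}s's multiplication table problem. Its order of magnitude was found by Ford \cite{Ford}, and Koukoulopoulos \cite{Kou} did the same for $M_k(N)$ with any fixed $k$. This note concerns the opposite regime, in which $k$ is large compared with $N$.

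\subsection{Khovanskii's theorem and the leading coefficient}
 Khovanskii \cite{Kho} proved that if $A\subseteq\Z^d$ is finite and $A-A$ generates $\Z^d$, then the size of the $k$-fold sumset of $A$ is eventually a polynomial in $k$, with leading term $\vol(\conv(A))\,k^d$. Limbach, Scheidweiler and Triesch \cite{LST} applied this to the exponent vectors
 \[ \logmap(n):=(v_p(n))_{p\leq N}\in\Z^{\pi(N)}\qquad (n\in[N]), \]
 whose $k$-fold sumset has $M_k(N)$ elements. Thus, for fixed $N$ and $k\to\infty$,
 \begin{equation}\label{khov}
  M_k(N)\sim c_Nk^{\pi(N)},\qquad\text{where } c_N:=\vol(P_N),\quad P_N:=\conv(\logmap([N])).
 \end{equation}
 Sabuncu and T\'afula \cite{ST} then determined the size of $c_N$, and also treated a variant for smooth numbers. We give simpler proofs of both of their theorems. The main one is Theorem \ref{main} below, whose entire proof is in Section \ref{sec-main}.

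\subsection{A smooth variant}
 An integer is $y$-smooth if none of its prime factors exceeds $y$. Let $\Psi(x,y)$ count the $y$-smooth positive integers up to $x$, and let $M_k(N,y)$ count the distinct products of $k$ elements of $[N]$ that are $y$-smooth. In \cite[Theorem 1.1]{ST}, the two quantities are compared by means of asymptotic formulas of Ennola and of La Bret\`eche--Tenenbaum. A double count suffices, and it gives an explicit inequality.

 \begin{thm}\label{smooth}
  For $2\leq y<N$ and $k\geq 1$, we have
  \[ 0\leq 1-\frac{M_k(N,y)}{\Psi(N^k,y)}\leq\frac{2\,\pi(y)\log y}{\log(N/y)}. \]
  In particular, if $y=o(\log N)$, then $M_k(N,y)\sim\Psi(N^k,y)$ uniformly in $k\geq 1$.
 \end{thm}

\subsection{Estimating \texorpdfstring{$c_N$}{c\_N}}
 It is convenient to work with the normalized volume $V_N:=\pi(N)!\,c_N$. The main result of \cite{ST} is the following.

 \begin{thm}[Sabuncu--T\'afula {\cite[Theorem 1.2]{ST}}]\label{main}
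  As $N\to\infty$,
  \[ \log V_N\sim 2\pi\frac{\sqrt N}{\log N}. \]
 \end{thm}

 By \eqref{khov}, this gives the formula in the abstract. The proof in \cite{ST} compares $P_N$ with two model bodies and controls the largest primes by mixed volumes. The volumes of the models are then evaluated by Laplace's method and Lagrange duality.

 We replace these steps by two inclusions, each involving a body whose volume can be written down at once. For the upper bound, $P_N$ lies in the simplex
 \[ \bigg\{\ul u\in\R_{\geq 0}^{\pi(N)} : \sum_{p\leq N}w_pu_p\leq 1\bigg\},\qquad w_p:=\frac{p}{p+N/p}, \]
 because a product of integers greater than $1$ is at least their sum. For the lower bound, we pair the primes near $x\sqrt N$ with those near $\sqrt N/x$, and obtain a product of simplices inside $P_N$. In both bounds a prime near $x\sqrt N$ contributes about $\log(1+x^{-2})$ to the logarithm of the normalized volume, and the integral of this function over $(0,\infty)$ is $\pi$. The only result we use about the distribution of primes is the prime number theorem.

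 Bounding a volume by that of a weighted simplex is a familiar device; see, for example, Kahn and Kim \cite{KK}. It was applied to $P_N$ in \cite{LST} with the weights $\log p/\log N$, which give $\log V_N\ll N/(\log N)^2$. The grouping of primes into geometric ranges around $\sqrt N$ comes from \cite{ST}, and our weights are a continuous form of the dual optimizer found there for the model bodies \cite[Lemmas 3.9 and 3.10]{ST}. The new point in the upper bound is that these weights are admissible for $P_N$ itself, with no error term and no exceptional primes.

 \begin{ntt}
  The letters $p$ and $q$ denote primes, $v_p(n)$ is the exponent of $p$ in $n$, and $\pi(x)$ is the prime counting function. Convex hull and Lebesgue measure are denoted by $\conv$ and $\vol$, and $(\ul e_p)_{p\leq N}$ is the standard basis of $\R^{\pi(N)}$. Sums of sets are Minkowski sums. All implied constants are absolute.
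 \end{ntt}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A smooth variant}\label{sec-smooth}
 The proof starts with the greedy factorization used in \cite{ST}. We bound the number of integers that it misses by summing $\log n$ in two ways, an idea of Chebyshev that Hildebrand \cite{Hil} applied to smooth numbers.

 \begin{proof}[Proof of Theorem \ref{smooth}]
  Let $S$ be the set of $y$-smooth positive integers up to $N^k$, and let $E:=\{n\in S: n>(N/y)^k\}$. Clearly $M_k(N,y)\leq|S|=\Psi(N^k,y)$.

  We show by induction on $k$ that every $y$-smooth $n\leq (N/y)^k$ is a product of $k$ elements of $[N]$. This is trivial if $n\leq N$, which covers $k=1$. Otherwise, multiply the prime factors of $n$ together one at a time until the product first exceeds $N/y$. This gives a divisor $a\in(N/y,N]$ of $n$, and the induction hypothesis applies to $n/a\leq(N/y)^{k-1}$. Hence $M_k(N,y)\geq|S|-|E|$.

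  Next, use $\log n=\sum_{p^\nu\mid n,\,\nu\geq 1}\log p$ and write $n=mp^\nu$, to get
  \[ |E|\,k\log(N/y)\leq\sum_{n\in E}\log n=\sum_{m\in S}\sum_{p\leq y}(\log p)\,\#\{\nu\geq 1: mp^\nu\in E\}. \]
  For given $m$ and $p$, the condition $mp^\nu\in E$ confines $\nu$ to an interval of length $k\log y/\log p\geq 1$, which contains at most $2k\log y/\log p$ integers. Therefore
  \[ |E|\log(N/y)\leq 2|S|\,\pi(y)\log y, \]
  as required. The last assertion follows from $\pi(y)\log y\ll y$.
 \end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimating \texorpdfstring{$c_N$}{c\_N}}\label{sec-main}
 Put $d:=\pi(N)$, so that $V_N=d!\vol(P_N)$. Recall that, for $b_1,\ldots,b_r>0$,
 \begin{equation}\label{simplex}
  \vol\{\ul u\in\R_{\geq 0}^r : b_1u_1+\cdots+b_ru_r\leq 1\}=\frac{1}{r!\,b_1\cdots b_r}.
 \end{equation}

\subsection{Upper and lower bounds}
 We first enclose $P_N$ in a simplex.

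 \begin{lem}\label{upper}
  For every $N\geq 2$,
  \[ V_N\leq\prod_{p\leq N}\bigg(1+\frac{N}{p^2}\bigg). \]
 \end{lem}
 \begin{proof}
  Let $w_p:=p/(p+N/p)$. Write $n\in[N]$ as a product $p_1\cdots p_r$ of primes, with repetitions allowed. For each $i$ we have $N/p_i\geq\prod_{j\neq i}p_j\geq\sum_{j\neq i}p_j$, since every $p_j$ is at least $2$. Hence
  \[ \sum_{p\leq N}w_pv_p(n)=\sum_{i=1}^r\frac{p_i}{p_i+N/p_i}\leq\sum_{i=1}^r\frac{p_i}{p_1+\cdots+p_r}\leq 1. \]
  By convexity, $P_N\subseteq\{\ul u\in\R_{\geq 0}^d:\sum_p w_pu_p\leq 1\}$. Now apply \eqref{simplex}, noting that $1/w_p=1+N/p^2$.
 \end{proof}

 Next we inscribe a product of simplices.

 \begin{lem}\label{lower}
  Let $I_j$, for $1\leq|j|\leq m$, be disjoint nonempty sets of primes such that $pq\leq N$ whenever $p\in I_j$ and $q\in I_{-j}$. Then, with $n_j:=|I_j|$,
  \[ V_N\geq (eN)^{-2m-1}\prod_{1\leq|j|\leq m}\bigg(1+\frac{n_{-j}}{n_j}\bigg)^{n_j}. \]
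 \end{lem}
 \begin{proof}
  Let $I_0$ consist of the remaining primes up to $N$, and put $n_0:=|I_0|$; if $I_0$ is empty, omit the index $0$ below. Let $\Delta_j:=\conv(\{\ul 0\}\cup\{\ul e_p:p\in I_j\})$. Then $\Delta_0\subseteq P_N$. Also $\Delta_j+\Delta_{-j}\subseteq P_N$ for $j\geq 1$, since this set is the convex hull of the exponent vectors of the integers $1,p,q,pq$ with $p\in I_j$ and $q\in I_{-j}$.

  Set $t_0:=n_0/d$, and $t_j=t_{-j}:=(n_j+n_{-j})/d$ for $j\geq 1$. As $t_0+t_1+\cdots+t_m=1$, convexity gives
  \[ P_N\supseteq t_0\Delta_0+\sum_{j=1}^m t_j(\Delta_j+\Delta_{-j})=\sum_{|j|\leq m}t_j\Delta_j. \]
  The sets $I_j$ partition the coordinates, so the last sum is a Cartesian product. By \eqref{simplex}, its volume is $\prod_j t_j^{n_j}/n_j!$. Using $\sum_j n_j=d$ and the bounds $(n/e)^n\leq n!\leq eN(n/e)^n$ for $1\leq n\leq N$, we obtain
  \[ V_N\geq d!\prod_{|j|\leq m}\frac{t_j^{n_j}}{n_j!}\geq(eN)^{-2m-1}\prod_{|j|\leq m}\bigg(\frac{d\,t_j}{n_j}\bigg)^{n_j}. \]
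  Finally, $d\,t_j/n_j$ equals $1$ if $j=0$, and $1+n_{-j}/n_j$ otherwise.
 \end{proof}

\subsection{Asymptotics for the two bounds}
 Let $f(x):=\log(1+x^{-2})$ for $x>0$. This function decreases to $0$, and $xf(x)\to 0$ at both $0$ and $\infty$. Differentiating, and then integrating by parts, we find
 \begin{equation}\label{integral}
  -f'(x)=\frac{2}{x(1+x^2)},\qquad \int_0^\infty f(x)\,\mathrm dx=\int_0^\infty\frac{2\,\mathrm dx}{1+x^2}=\pi.
 \end{equation}

 \begin{proof}[Proof of Theorem \ref{main}]
  Put $L:=2\sqrt N/\log N$. We must show that $(\log V_N)/L\to\pi$. By the prime number theorem,
  \begin{equation}\label{pnt}
   \pi(x\sqrt N)/L\to x\qquad\text{for each fixed }x>0.
  \end{equation}

  \medskip\noindent
  $\bullet~$\underline{Upper bound.}
  Apply Lemma \ref{upper}, write $f(p/\sqrt N)=\int_{p/\sqrt N}^\infty(-f'(x))\,\mathrm dx$, and interchange sum and integral:
  \[ \frac{\log V_N}{L}\leq\frac1L\sum_{p\leq N}f\bigg(\frac{p}{\sqrt N}\bigg)\leq\int_0^\infty\frac{\pi(x\sqrt N)}{xL}\cdot\frac{2\,\mathrm dx}{1+x^2}. \]
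  For $t\geq 2$ we have $\pi(t)\ll t/\log t$. This gives $\pi(x\sqrt N)\ll xL$ for $x\geq 1$. It also gives $\pi(x\sqrt N)\ll\sqrt x\,L$ for $x<1$, because $\sqrt t/\log t\ll N^{1/4}/\log N$ when $2\leq t\leq\sqrt N$. The integrand is therefore $\ll(1+x^{-1/2})/(1+x^2)$, uniformly in $N$. By dominated convergence, \eqref{pnt} and \eqref{integral}, the integral tends to $\pi$.

  \medskip\noindent
  $\bullet~$\underline{Lower bound.}
  Fix $\lambda>1$ and an integer $m\geq 1$. For large $N$, Lemma \ref{lower} applies to the sets
  \[ I_j:=\{p:\lambda^{j-1}\sqrt N<p\leq\lambda^j\sqrt N\}\qquad(1\leq|j|\leq m). \]
  By \eqref{pnt}, we have $n_j/L\to\lambda^j-\lambda^{j-1}$, and so $n_{-j}/n_j\to\lambda^{-2j}$. Since $\log(eN)=o(L)$ and $f$ is decreasing, it follows that
  \[ \liminf_{N\to\infty}\frac{\log V_N}{L}\geq\sum_{1\leq|j|\leq m}(\lambda^j-\lambda^{j-1})f(\lambda^j)\geq\frac1\lambda\sum_{1\leq|j|\leq m}\int_{\lambda^j}^{\lambda^{j+1}}f(x)\,\mathrm dx. \]
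  As $m\to\infty$, the right-hand side tends to $\lambda^{-1}\big(\pi-\int_1^\lambda f(x)\,\mathrm dx\big)$, by \eqref{integral}. Letting $\lambda\to1^+$ shows that the lower limit is at least $\pi$, which proves the theorem.
 \end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
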